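\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\gb}{\mathbf g}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
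\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The canonical trace of non-generic determinantal rings]{The canonical trace of non-generic determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be defined over a Gorenstein ring by the $(r+1)$-minors of an $m\times n$ matrix $A$, and assume that $R$ has the expected codimension and is generically Gorenstein. We prove that $\tr(\omega_R)=I_r(A)^{n-m}R$ under optimal lower bounds on the heights of the ideals of smaller minors. For non-generic matrices this formula was known when $n\le 2m-r$, and we show that it can fail in all other sizes. We determine exactly when the anti-canonical module specializes, and exactly when the traces of all powers of $\omega_R$ specialize. As an application we classify the nearly Gorenstein determinantal rings of positive dimension.
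\end{abstract}

\maketitle

\section*{Introduction}

For a module $M$ over a ring $R$, the images of all homomorphisms $M\to R$ generate an ideal $\tr(M)$, the \emph{trace} of $M$. If $R$ is Cohen--Macaulay with canonical module $\omega_R$, then the \emph{canonical trace} $\tr(\omega_R)$ cuts out the non-Gorenstein locus. A local ring is \emph{nearly Gorenstein} if its canonical trace contains the maximal ideal \cite{HHS}.

Let $1\le r<m<n$, let $A$ be an $m\times n$ matrix over a Gorenstein ring $S$, and assume that $R=S/I_{r+1}(A)$ has the expected codimension $(m-r)(n-r)$ and is generically Gorenstein. Ficarra, Herzog, Stamate and Trivedi \cite[Theorem 1.1]{FHST} proved that
\begin{equation}\label{formula}
\tr(\omega_R)=I_r(A)^{n-m}R
\end{equation}
when $A$ is a matrix of indeterminates over a field. They deduced the same formula for homogeneous matrices of polynomials with $n\le 2m-r$ \cite[Corollary 3.4]{FHST}, and left open what happens outside this range. Since then Kimura \cite{Ki}, building on Miyazaki \cite{Mi}, has extended the generic computation to Schubert cycles and to the rings cogenerated by a minor. For non-generic matrices, Ficarra \cite{F} continued the study of codimension two, and Kumashiro, Matsuoka and Nakashima \cite{KMN} decided the nearly Gorenstein property for a family of $2\times n$ matrices that comes from numerical semigroups.

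In this paper we treat matrices of all sizes, with no assumption on a grading or on the characteristic. Section~1 proves that \eqref{formula} holds as soon as
\begin{equation}\label{bounds}
\height I_{r+1-j}(A)R\ \ge\ j(n-r)+2\qquad\text{for } 1\le j\le\min\{r,\,n-2m+r\},
\end{equation}
see Theorem~\ref{main}. A generic matrix satisfies \eqref{bounds}, and for $n\le 2m-r$ there is no condition, so both results of \cite{FHST} are special cases. Without \eqref{bounds} we still obtain
\[
I_r(A)^{n-m}R\ \subseteq\ \tr(\omega_R)\ \subseteq\ I_r(A)^{\min\{n-m,\,m-r\}}R,
\]
and each of the two bounds is attained in every size. Theorem~\ref{dual} shows that \eqref{bounds} is necessary and sufficient for $\Hom_R(\omega_R,R)$ to be the specialization of the generic anti-canonical module.

Section~2 is about converses for the trace itself. The traces of all powers of $\omega_R$ are given by the generic formula if and only if the inequality in \eqref{bounds} holds for all $j\le r$ (Theorem~\ref{powers}). For a class of linear matrices that includes the general ones, \eqref{formula} and \eqref{bounds} are equivalent (Theorem~\ref{linear}). It follows that none of the bounds in \eqref{bounds} can be lowered. In particular, \eqref{formula} holds for all $A$ of a given size if and only if $n\le 2m-r$, which settles the question left in \cite{FHST}. One might hope that \eqref{formula} and \eqref{bounds} are always equivalent. Example~\ref{notnec} disproves this, and shows that no condition on the heights alone is equivalent to \eqref{formula}. We do not obtain a closed formula for the trace when \eqref{bounds} fails.

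In Section~3 we use the upper bound to classify the nearly Gorenstein determinantal rings of positive dimension. This extends the results of \cite{KMN} to arbitrary matrices.

From \cite{FHST} we take the pairing of the row ideal with the column ideal, and the duality argument for small exponents. The use of height conditions and the acyclicity lemma to specialize generic resolutions is familiar from powers of ideals of maximal minors, see \cite{BCV}. The vanishing argument in Lemma~\ref{resolution} is that of Buchweitz, Leuschke and Van den Bergh \cite[Proposition 1.4]{BLV}.

\section{The canonical trace of non-generic determinantal rings}

Throughout the paper $1\le r<m<n$, and
\[
c=(m-r)(n-r),\qquad d=n-m,\qquad e=n-2m+r.
\]
Moreover, $S$ is a Gorenstein ring, and $A=(a_{ik})$ is an $m\times n$ matrix over $S$ such that $I_{r+1}(A)$ is a proper ideal of height $c$. Then $R=S/I_{r+1}(A)$ is Cohen--Macaulay with canonical module $\omega_R=\Ext^c_S(R,S)$. We set
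\[
I=I_r(A)R,\qquad h_j=\height I_{r+1-j}(A)R\quad(1\le j\le r),
\]
where the unit ideal has infinite height. For an integer $k$ we consider the condition
\[
(H_k)\qquad h_j\ge j(n-r)+2\quad\text{for } 1\le j\le\min\{k,r\}.
\]
It is empty for $k\le0$. A matrix of indeterminates has $h_j=j(n-r)+j(m-r+j)$, so it satisfies $(H_k)$ for all $k$. Our main result is the following.

\begin{Theorem}\label{main}
Assume that $R$ is generically Gorenstein.
\begin{enumerate}
\item[(a)] One has $I_r(A)^{n-m}R\subseteq\tr(\omega_R)\subseteq I_r(A)^{\min\{n-m,\,m-r\}}R$.
\item[(b)] If $(H_{n-2m+r})$ holds, then $\tr(\omega_R)=I_r(A)^{n-m}R$.
\end{enumerate}
\end{Theorem}

We begin with the generic objects. Let $X=(x_{ik})$ be an $m\times n$ matrix of indeterminates, $B=\ZZ[X]$ and $D=B/I_{r+1}(X)$. In the domain $D$, let $P$ and $Q$ be the ideals of $r$-minors of the first $r$ rows and of the first $r$ columns, respectively. Let $\delta$ be the upper left $r$-minor. For a ring $C$ we write $D_C$, $P_C$, $Q_C$ for the same objects with coefficients in $C$. We use three known facts.
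\begin{enumerate}
\item[(F1)] The rings $D$, $D/P^\ell$ and $D/Q^\ell$ are free over $\ZZ$, with bases of standard monomials \cite[Sections 5 and 9.A]{BV}. Hence $P_C^\ell=P^\ell\otimes_\ZZ C$ and $Q_C^\ell=Q^\ell\otimes_\ZZ C$.
\item[(F2)] The ring $D_S$ is Cohen--Macaulay with canonical module $Q_S^d$ \cite[Theorem 8.8]{BV}.
\item[(F3)] Over a field $K$, the module $P_K^\ell$ is maximal Cohen--Macaulay for $\ell\le m-r$, and so is $Q_K^\ell$ for $\ell\le n-r$ \cite[Theorem 4.3]{BRW}.
\end{enumerate}

The matrix $\bigwedge^rX$ has rank one over $D$. Thus the $r$-minors, indexed by their rows and columns, satisfy
\begin{equation}\label{rankone}
[\rho|\sigma][\rho'|\sigma']=[\rho|\sigma'][\rho'|\sigma].
\end{equation}
In particular $PQ=\delta I_r(X)D$, as in \cite[Corollary 1.3]{FHST}. We regard $S$ as a $B$-algebra and $R$ as a $D$-algebra by $X\mapsto A$. For $\ell\ge1$ we set
\[
P_\ell=P^\ell\otimes_DR,\qquad Q_\ell=Q^\ell\otimes_DR.
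\]
The pairing $P^\ell\times Q^\ell\to D$, $(p,q)\mapsto pq/\delta^\ell$, induces a map
\[
\theta_\ell\colon P_\ell\longrightarrow\Hom_R(Q_\ell,R).
\]
The values of the homomorphisms in the image of $\theta_\ell$ generate $I^\ell$. Therefore
\begin{equation}\label{lower}
I^\ell\subseteq\tr(Q_\ell),\quad\text{with equality if $\theta_\ell$ is surjective.}
\end{equation}
Away from $V(I_r(X))$ the ideals $P$ and $Q$ are invertible and the pairing is perfect. So away from $V(I)$ the modules $P_\ell$, $Q_\ell$ are invertible and $\theta_\ell$ is bijective.

\begin{Lemma}\label{resolution}
Let $K$ be a field and $\ell\ge m-r$. Then $P_K^\ell$ has a linear resolution over $K[X]$, of length $(n-r)\min\{\ell,m\}$.
\end{Lemma}

\begin{proof}
We use the geometric technique of \cite[Chapter 5]{W}. Let $G$ be the Grassmannian of $(n-r)$-dimensional subspaces of $K^n$, let $\cU$ be the tautological subbundle, and put $\cL=\det\cU^*$ and $N=m(n-r)$. The variety
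\[
Z=\{(x,U)\in\mathbb A^{m\times n}\times G: xU=0\}
\]
is a vector bundle over $G$. The sheaf $\cO_Z\otimes\cL^\ell$ is resolved by a Koszul complex with terms $\cE_i\otimes K[X](-i)$, where
\[
\cE_i=\textstyle\bigwedge^i(\cU^{\oplus m})\otimes\cL^\ell\cong\bigwedge^{N-i}\big((\cU^*)^{\oplus m}\big)\otimes\cL^{\ell-m}.
\]
By the Cauchy formula \cite[(2.3.2)]{W}, $\cE_i$ has a filtration with factors $L^\mu\cU^*\otimes\cL^{\ell-m}$. Here $L^\mu$ is the Schur functor of highest weight $\mu$, and the partitions that occur are exactly those with $m\ge\mu_1\ge\dots\ge\mu_{n-r}\ge0$ and $|\mu|=N-i$.

Put $\alpha_k=\mu_k+\ell-m$. By Kempf's vanishing theorem \cite[II.4.5]{J}, applied along the fibres over $G$, this factor has the same cohomology as the line bundle $\bigotimes_k(\cU_k/\cU_{k-1})^{-\alpha_k}$ on the variety of flags $U_1\subset\dots\subset U_{n-r}\subset K^n$, $\dim U_k=k$. If $\alpha_{n-r}\ge0$, the line bundle is dominant, so it has nonzero sections and no higher cohomology. Otherwise $-r\le\alpha_{n-r}\le-1$. The map that forgets $U_{n-r}$ is a $\mathbb P^r$-bundle, and the line bundle has degree $\alpha_{n-r}$ on its fibres. In this case all its cohomology vanishes.

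Thus $\cE_i$ has no higher cohomology, and $H^0(\cE_i)\ne0$ if and only if some $\mu$ as above has $\mu_{n-r}\ge m-\ell$. This happens exactly for $0\le i\le(n-r)\min\{\ell,m\}$. Taking global sections, we obtain a linear resolution of the required length of the module $M=H^0(Z,\cO_Z\otimes\cL^\ell)$.

It remains to identify $M$. It is generated by $H^0(G,\cL^\ell)$, which is spanned by the monomials of degree $\ell$ in the Pl\"ucker coordinates. On $Z$ the first $r$ rows of $x$ define a map $\cO^n/\cU\to\cO^r$. Its determinant is a nonzero map $\cO_Z\otimes\cL\to\cO_Z$, which sends the Pl\"ucker coordinates to the generators of $P_K$. Since $Z$ is integral, the $\ell$-th power of this map embeds $M$ in $H^0(Z,\cO_Z)$. This ring contains $D_K$, and the image of $M$ is $P_K^\ell$.
\end{proof}

\begin{Corollary}\label{localpd}
Let $\qq$ be a prime ideal of $B$ such that $X$ has rank $r-j$ over the residue field $\kappa(\qq)$, where $j\ge0$. Then
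\[
\pd_{B_\qq}(P^\ell)_\qq=c+t(n-r),\qquad t=\max\{0,\min\{j,\ell-m+r\}\}.
\]
Moreover, $(Q^d)_\qq$ is cyclic if and only if $j=0$.
\end{Corollary}

\begin{proof}
If $j=0$, then $P$ and $Q$ are invertible at $\qq$, and $D$ is perfect of grade $c$. So let $j\ge1$. Let $K=\kappa(\qq)$ and let $a\in K^{m\times n}$ be the image of $X$. By (F1) we have $\Tor^B_i(P^\ell,K)=\Tor_i^{K[X]}(P_K^\ell,K[X]/(X-a))$, and likewise for $Q^d$. Hence we may work over $K$, at the rational point $a$.

If $a=0$, then $j=r$. The first assertion follows from (F3) and Lemma~\ref{resolution}, and the second one holds because the graded ideal $Q_K^d$ is not principal.

If $a\neq0$, we use induction on $r$. By \eqref{rankone}, a permutation of the rows and columns carries $P_K$ and $Q_K$ to isomorphic ideals. So we may assume that $x_{11}$ does not vanish at $a$. Let $X'$ be the matrix with entries $x_{ik}-x_{i1}x_{1k}/x_{11}$, where $i,k\ge2$. Then $K[X][x_{11}^{-1}]$ is a localized polynomial ring over $K[X']$. In it, $I_{r+1}(X)$ is extended from $I_r(X')$, and $P_K$, $Q_K$ are extended from the corresponding ideals for $X'$. This flat extension replaces $(m,n,r)$ by $(m-1,n-1,r-1)$ and leaves $j$, $m-r$ and $n-r$ unchanged.
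\end{proof}

Suppose for a moment that $(S,\nn)$ is local. Let $\gb$ be the sequence of the $mn$ elements $x_{ik}-a_{ik}$, and let $T$ be the localization of $D_S$ at $(\nn,\gb)$. Then $T$ is Cohen--Macaulay, $T/(\gb)=R$ and $\dim T=\dim R+mn$. So $\gb$ is $T$-regular, and (F2) gives $\omega_R\cong Q_d$. Since traces commute with localization, we have for arbitrary $S$
\[
\tr(\omega_R)=\tr(Q_d).
\]
By Corollary~\ref{localpd}, $R$ is generically Gorenstein if and only if $h_1\ge1$.

\begin{Lemma}\label{lifting}
Let $T$ be a Noetherian local ring, $\gb=g_1,\dots,g_s$ a $T$-regular sequence and $M$ a finitely generated $T$-module. Put $M^*=\Hom_T(M,T)$. If $M^*\to\Hom_T(M,T/(\gb))$ is surjective, then its kernel is $(\gb)M^*$ and $\gb$ is regular on $M^*$.
\end{Lemma}

\begin{proof}
Let $E_i=\Hom_T(M,T/(g_1,\dots,g_i))$. There are exact sequences
\[
0\to E_{i-1}\xrightarrow{\ g_i\ }E_{i-1}\to E_i.
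\]
If $E_0\to E_i$ is surjective, then $E_i=E_{i-1}/g_iE_{i-1}$, and $E_0\to E_{i-1}$ is surjective by Nakayama's lemma. Descending induction on $i$ finishes the proof.
\end{proof}

Theorem~\ref{main} will follow from a more precise statement.

\begin{Theorem}\label{dual}
Assume that $R$ is generically Gorenstein, and let $\ell\ge1$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\theta_\ell$ is surjective;
\item[(ii)] $\theta_\ell$ is bijective;
\item[(iii)] $(H_{\ell-m+r})$ holds.
\end{enumerate}
They imply that $\tr(Q_\ell)=I^\ell$ and that $\Tor_i^B(P^\ell,S)=0$ for $i>0$.
\end{Theorem}

\begin{proof}
All assertions are local, so let $S$ be local and let $T$, $\gb$ be as above. For $\pp\in\Spec R$, let $r-j(\pp)$ be the rank of $A$ over $\kappa(\pp)$, and put
\[
t(\pp)=\max\{0,\min\{j(\pp),\ell-m+r\}\}.
\]
We have $j(\pp)\ge j$ if and only if $\pp\supseteq I_{r+1-j}(A)R$. So (iii) says that $\height\pp\ge t(\pp)(n-r)+2$ whenever $t(\pp)>0$. Equivalently,
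\begin{equation}\label{serre}
\height\pp-t(\pp)(n-r)\ge\min\{2,\height\pp\}\qquad\text{for all }\pp\in\Spec R.
\end{equation}

Let $\qq$ be the preimage of $\pp$ in $B$. Tensor the minimal $B_\qq$-free resolution of $(P^\ell)_\qq$ with $S_\pp$. By Corollary~\ref{localpd} the result is a minimal free complex of length $c+t(\pp)(n-r)$, with homology $\Tor^B_\bullet(P^\ell,S)_\pp$. Note that $\depth S_\pp=c+\height\pp$. Thus, if $\Tor_i^B(P^\ell,S)=0$ for all $i>0$, the Auslander--Buchsbaum formula gives
\begin{equation}\label{depth}
\depth(P_\ell)_\pp=\height\pp-t(\pp)(n-r).
\end{equation}

\emph{Step 1: if {\rm(iii)} holds and $h_1\ge2$, then {\rm(ii)} holds.} By \eqref{serre}, each of the complexes above has length at most $\depth S_\pp$. The acyclicity lemma, applied at a minimal prime of the support of the higher Tor modules, shows that these modules vanish. By \eqref{serre} and \eqref{depth}, $\depth(P_\ell)_\pp\ge\min\{2,\height\pp\}$ for all $\pp$.

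As $h_1\ge2$, the map $\theta_\ell$ is bijective at the primes of height at most one. It is injective, because the associated primes of $P_\ell$ have height zero. At a prime of height at least two, its source has depth at least two and its target has positive depth. So the cokernel has no associated prime, and it is zero.

Step 1 applies to the matrix $X$ over $S[X]$. With $M=Q^\ell\otimes_DT$ it gives $P^\ell\otimes_DT\cong M^*$. Hence $\theta_\ell$ is identified with the natural map
\begin{equation}\label{natural}
M^*/(\gb)M^*\longrightarrow\Hom_T(M,R).
\end{equation}

\emph{Step 2: {\rm(i)} implies {\rm(ii)}, {\rm(iii)} and the vanishing of Tor.} By \eqref{natural} and Lemma~\ref{lifting}, $\theta_\ell$ is bijective and $\gb$ is regular on $P^\ell\otimes_DT$. Since $P^\ell$ is flat over $\ZZ$,
\[
\Tor_i^B(P^\ell,S)=\Tor_i^{S[X]}(P_S^\ell,S[X]/(\gb))=H_i(\gb;P^\ell\otimes_DT)=0\quad\text{for }i>0.
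\]
So \eqref{depth} holds. Being a dual over a Cohen--Macaulay ring, $P_\ell$ has depth at least $\min\{2,\height\pp\}$ at each $\pp$. This is \eqref{serre}.

\emph{Step 3: {\rm(iii)} implies {\rm(i)}.} If $\ell>m-r$, then (iii) gives $h_1\ge2$ and Step 1 applies. For $\ell\le m-r$ we adapt the proof of \cite[Theorem 3.1]{FHST}. Let $C$ be $T$ or $R$, so that $\omega_C=Q^d\otimes_DC$. The multiplication map $(Q^\ell\otimes_DC)\otimes_C\omega_C\to Q^{\ell+d}\otimes_DC$ is surjective. It is bijective at the minimal primes of $C$, because they do not contain all $r$-minors. Applying $\Hom_C(-,\omega_C)$, we get isomorphisms
\[
\Hom_C(Q^{\ell+d}\otimes_DC,\omega_C)\cong\Hom_C(Q^\ell\otimes_DC,C),
\]
which are compatible with $T\to R$. Now $\ell+d\le n-r$. The $T$-module $M'=Q^{\ell+d}\otimes_DT$ is flat over $S$, so it is maximal Cohen--Macaulay by (F3). The canonical dual of a maximal Cohen--Macaulay module commutes with reduction modulo a regular sequence \cite[Proposition 3.3.3 and Theorem 3.3.10]{BH}. Hence $\Hom_T(M',\omega_T)\to\Hom_R(M'\otimes_TR,\omega_R)$ is surjective, and so is \eqref{natural}.

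The equality $\tr(Q_\ell)=I^\ell$ follows from \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\ell\le d$ we have $Q^d=Q^{d-\ell}Q^\ell$, so $Q_d$ is a quotient of a direct sum of copies of $Q_\ell$. With \eqref{lower} this gives
\[
I^d\subseteq\tr(\omega_R)=\tr(Q_d)\subseteq\tr(Q_\ell).
\]
Apply Theorem~\ref{dual} with $\ell=\min\{d,m-r\}$ for (a), and with $\ell=d$ for (b).
\end{proof}

The same proof interpolates between the two parts: if $(H_k)$ holds and $0\le k\le e$, then $\tr(\omega_R)\subseteq I^{m-r+k}$.

\section{Necessity of the height conditions}

The case $\ell=d$ of Theorem~\ref{dual} shows that $(H_e)$ is forced by the specialization of the anti-canonical module. In this section we ask what is forced by the specialization of traces. For the family of all powers of $\omega_R$ there is a complete answer. It describes exactly the matrices to which \cite[Theorem 1.4]{FHST} extends.

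\begin{Theorem}\label{powers}
Assume that $R$ is generically Gorenstein. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $(H_r)$ holds;
\item[(ii)] $\tr(Q_\ell)=I_r(A)^\ell R$ for all $\ell\ge1$;
\item[(iii)] $\tr(\omega_R^{\otimes k})=I_r(A)^{k(n-m)}R$ for all $k\ge1$;
\item[(iv)] the equality in {\rm(iii)} holds for infinitely many $k$.
\end{enumerate}
\end{Theorem}

Let $\fa=PR$ and $\fb=QR$, and write $\delta$ also for its image in $R$. Then $\fa\fb=\delta I$. The main point is to find a large fibre in the blow-up of $\fa$. We use the following form of Grothendieck's connectedness theorem, which follows from \cite[Theorem 3.3]{HH} by completion. If $\cO$ is a Cohen--Macaulay local ring and $J$ is a proper ideal generated by at most $\dim\cO-2$ elements, then the punctured spectrum of $\cO/J$ is connected.

\begin{Lemma}\label{spread}
Assume that $\delta$ is a nonzerodivisor of $R$ and that $(H_r)$ fails. Then there is a prime ideal $\pp\supseteq I$ with $\dim\bigoplus_k\fa^k\otimes_R\kappa(\pp)\ge\height\pp$.
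\end{Lemma}

\begin{proof}
Let $G$ be the Grassmannian of rank $n-r$ subbundles of $S^n$. It is smooth over $S$ of relative dimension $r(n-r)$, hence Cohen--Macaulay. Let $Z\subseteq G$ be the zero scheme of the map $A\colon\cU\to\cO_G^m$. Locally it is defined by $N=m(n-r)=c+r(n-r)$ equations. The projection induces a closed surjection $\pi\colon Z\to\Spec R$. The fibre over $\pp$ is the Grassmannian of $(n-r)$-planes in $\Ker(A\otimes\kappa(\pp))$, which is irreducible of dimension $j(\pp)(n-r)$. For a point $z$ of this fibre,
\begin{equation}\label{codim}
\dim\cO_{G,z}=N+\height\pp-\trdeg_{\kappa(\pp)}\kappa(z).
\end{equation}

Let $Z_0$ be the closure of the part of $Z$ where $\delta\ne0$. On that part the Pl\"ucker coordinates of $\Ker A$ are, up to sign, the generators of $\fa$. So $Z_0$ is the underlying space of the blow-up $\Proj\bigoplus_k\fa^k$. Since $\{\delta\ne0\}$ is dense in $\Spec R$, the set $Z_0$ meets every fibre of $\pi$. Outside $V(I)$ the fibres are single points, so $Z\setminus Z_0$ lies over $V(I)$.

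By \eqref{codim} it suffices to find $z\in Z_0$ over $V(I)$ with $\dim\cO_{G,z}\le N+1$. Indeed, the fibre of the blow-up over $\pp=\pi(z)$ then has dimension at least $\height\pp-1$.

Suppose that $Z=Z_0$. As $(H_r)$ fails, there is $\pp\supseteq I$ with $\height\pp\le j(\pp)(n-r)+1$. We take for $z$ the generic point of its fibre.

Otherwise, let $Z_1$ be the union of the components of $Z$ that are not contained in $Z_0$. It lies over $V(I)$. The fibres of $\pi$ are connected and meet $Z_0$, so $Z_0\cap Z_1\ne\emptyset$. Let $z$ be the generic point of a component of $Z_0\cap Z_1$. It is not a generic point of $Z_0$, since $\delta$ vanishes at $z$. It is not a generic point of $Z_1$, since $z\in Z_0$. Hence $Z_0$ and $Z_1$ disconnect the punctured spectrum of $\cO_{Z,z}$. The connectedness theorem gives $\dim\cO_{G,z}\le N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
Theorem~\ref{dual} gives (i)$\Rightarrow$(ii). The surjection $Q_d^{\otimes k}\to Q_{kd}$ has torsion kernel, so $\tr(\omega_R^{\otimes k})=\tr(Q_{kd})$. Hence (ii)$\Rightarrow$(iii)$\Rightarrow$(iv).

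Assume that (iv) holds and (i) fails. We may assume that $(S,\nn)$ is local. Let $Y$ and $Y'$ be square matrices of indeterminates of sizes $m$ and $n$. Replace $S$ by $S[Y,Y']_{\nn S[Y,Y']}$ and $A$ by $YAY'$. The extension is faithfully flat, and $Y$, $Y'$ are invertible, so our assumptions are preserved. All residue fields are now infinite. By the Cauchy--Binet formula, the coefficients of the new $\delta$ generate the old ideal $I$, which has positive grade. So $\delta$ is now a nonzerodivisor. The surjection $Q_\ell\to\fb^\ell$ is bijective after inverting $\delta$, and hence $\tr(Q_\ell)=\tr(\fb^\ell)$.

Localize at the prime given by Lemma~\ref{spread}. Then $(R,\mm)$ is local of dimension $h\ge1$, we have $I\subseteq\mm$, and $\tr(\fb^\ell)=I^\ell$ for infinitely many $\ell$.

If $h=1$, then $\fb$ has a reduction generated by a nonzerodivisor. So $\fb^{\ell+1}\cong\fb^\ell$ for $\ell\gg0$, and $\tr(\fb^\ell)$ is eventually constant and nonzero. This contradicts $\bigcap_\ell I^\ell=0$.

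Let $h\ge2$, and put $\Gamma=\bigoplus_k\fa^k/\fa^{k+1}$. We have $\dim\Gamma=h\le\dim\Gamma/\mm\Gamma$, so some minimal prime of $\Gamma$ contains $\mm\Gamma$. For large $b$ this prime does not contain the graded ideal $0:_\Gamma\mm^b$. Hence there are $k\ge1$ and $u\in\fa^{k-1}$ such that $\mm^bu\subseteq\fa^k$ and the class $u^*\in\Gamma_{k-1}$ is not nilpotent.

We have $\mm^bu\fb^k\subseteq(\delta^k)$. Since $R/(\delta^k)$ has positive depth, it follows that $u\fb^k\subseteq(\delta^k)$. Choose $\ell\ge k$ with $\tr(\fb^\ell)=I^\ell$. Every element of $\delta^{-\ell}u\fa^{\ell-k}$ multiplies $\fb^\ell$ into $R$, and therefore into $I^\ell$. For the faithful ideal $J=\fa^{\ell-k}\fb^\ell$ this means
\[
uJ\subseteq\delta^\ell I^\ell=\fa^kJ.
\]
By the determinant trick, $u$ is integral over $\fa^k$. An equation of integral dependence of degree $s$ gives $u^s\in\fa^{s(k-1)+1}$. So $u^*$ is nilpotent, a contradiction.
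\end{proof}

For linear matrices, the canonical trace alone can detect the height conditions.

\begin{Theorem}\label{linear}
Let $S$ be a standard graded polynomial ring over a field $K$, and let $A$ be a matrix of linear forms such that $R$ is generically Gorenstein. Suppose that $n>2m-r$, and put $s=\min\{r,e\}$. Assume that
\begin{equation}\label{punctured}
h_j\ge\min\{j(n-r)+2,\ \dim R\}\qquad\text{for }1\le j\le s.
\end{equation}
Then $\tr(\omega_R)=I_r(A)^{n-m}R$ if and only if $(H_e)$ holds, that is, if and only if
\[
\dim R\ge s(n-r)+2.
\]
\end{Theorem}

\begin{proof}
By \eqref{punctured} and $h_s\le\dim R$, condition $(H_e)$ is equivalent to the bound on $\dim R$. In view of Theorem~\ref{main}, it suffices to assume that $(H_e)$ fails and to find a nonzero form of degree less than $rd$ in $\tr(Q_d)$.

Grade $P_d$ so that it is generated in degree $0$. Grade $\Hom_R(Q_d,R)$ so that a map of degree $i$ sends the generators of $Q_d$ to forms of degree $rd+i$. Then $\theta_d$ has degree zero. Let $\mm$ be the graded maximal ideal of $S$, and let $\nu=\dim S$. By \eqref{punctured}, $(H_e)$ holds locally at every prime other than $\mm$. By Theorem~\ref{dual}, the kernel and the cokernel $C$ of $\theta_d$ have finite length, and $C\ne0$. Since $\Hom_R(Q_d,R)$ has positive depth, $C$ embeds in $H^1_\mm(\theta_d(P_d))=H^1_\mm(P_d)$.

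As $d>m-r$, Lemma~\ref{resolution} provides a linear resolution of $P_K^d$. Tensoring it with $S$, we get a complex $F_\bullet$ with $H_0(F_\bullet)=P_d$, in which $F_i$ is a direct sum of copies of $S(-i)$. Its higher homology has finite length, again by Theorem~\ref{dual}. The two spectral sequences for the local cohomology of $F_\bullet$ therefore give
\[
H^1_\mm(P_d)\cong H_{\nu-1}\big(H^\nu_\mm(F_\bullet)\big).
\]
The module $H^\nu_\mm(S(-\nu+1))$ lives in negative degrees, and hence so does $C$. Thus there is a nonzero map $Q_d\to R$ of negative degree. It sends some generator to a nonzero form of degree less than $rd$.
\end{proof}

Let $K$ be infinite and $1\le h\le\dim D_K$. Cutting $D_K$ down to dimension $h$ by general linear forms, we obtain a linear matrix of the expected codimension with
\[
h_j=\min\{h,\ j(m+n-2r+j)\}.
\]
So Theorem~\ref{linear} decides \eqref{formula} for all general linear sections of positive dimension. We do not know whether \eqref{formula} implies $(H_e)$ for linear matrices that violate \eqref{punctured}.

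\begin{Corollary}\label{sharp}
Let $1\le j\le\min\{r,n-2m+r\}$. There is an $m\times n$ matrix $A$ over a polynomial ring such that $R$ has the expected codimension and is generically Gorenstein,
\[
h_j=j(n-r)+1,\qquad h_i\ge i(n-r)+2\quad\text{for all }i\ne j,
\]
and $\tr(\omega_R)\ne I_r(A)^{n-m}R$.
\end{Corollary}

\begin{proof}
The triple $(m-r+j,\,n-r+j,\,j)$ has the same $c$, $d$, $e$ as $(m,n,r)$. For this triple, let $A'$ be the matrix of a general linear section of dimension $j(n-r)+1$. By Theorem~\ref{linear}, formula \eqref{formula} fails for $A'$. Let $A$ be the block sum of $A'$ and the identity matrix of size $r-j$. Then $I_{r+1-i}(A)=I_{j+1-i}(A')$ for $0\le i\le j$, and $h_i=\infty$ for $i>j$. So $A$ has the required properties.
\end{proof}

The lower bound in Theorem~\ref{main}(a) is attained by generic matrices. The upper bound is attained by points.

\begin{Example}
Let $n>2m-r$, let $K$ be algebraically closed, and let $(R,\mm)$ be a general linear section of $D_K$ of dimension one. It is reduced by Bertini's theorem. The $a$-invariant of $D_K$ is $-rn$ \cite[Corollary 1.5]{BH2}, so that of $R$ is $r(m-r)-1$. Thus $R$ agrees with its normalization $\widetilde R$ in all degrees $\ge r(m-r)$, and the conductor $\mathfrak c$ contains $\mm^{r(m-r)}$. View $\omega_R$ as an ideal, and write $\omega_R\widetilde R=y\widetilde R$. Then $y^{-1}\mathfrak c\,\omega_R=\mathfrak c$, which gives the known inclusion $\mathfrak c\subseteq\tr(\omega_R)$. Together with Theorem~\ref{main}(a) we obtain
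\[
\tr(\omega_R)=I_r(A)^{m-r}R=\mm^{r(m-r)}.
\]
\end{Example}

For the next example and for Section~3, note that if $m=2$, then $r=1$ and $Q^\ell$ is generated by the elements $q_k=x_{11}^{\ell-k}x_{21}^k$, $0\le k\le\ell$. They satisfy
\begin{equation}\label{tworows}
x_{2i}q_{k-1}=x_{1i}q_k\qquad(1\le i\le n,\ 1\le k\le\ell).
\end{equation}

\begin{Example}\label{notnec}
Let $n\ge4$, $s\ge n-2$, $S=K[x_1,\dots,x_{n-1},y_1,\dots,y_{n-1}]$ and
\[
A=\begin{pmatrix}x_1&\cdots&x_{n-1}&0\\ y_1&\cdots&y_{n-1}&x_1^s\end{pmatrix}.
\]
The first $n-1$ columns define the Segre ring $D'=K[uz_i,vz_i]$, with $x_i=uz_i$ and $y_i=vz_i$. The ring $R$ is the proper quotient $D'/x_1^s(x_1,\dots,x_{n-1})$. Hence $I_2(A)$ has height $n-1$, the ideal $I$ is the graded maximal ideal, and $h_1=n-1$. So $(H_e)$ fails.

Let $\ell\le s$, and suppose that a map $Q_\ell\to R$ sends the $q_k$ to forms $f_k$ of the same degree $a<\ell$. The rings $R$ and $D'$ agree in degrees $\le s$, so \eqref{tworows} gives $vf_{k-1}=uf_k$ in $K[u,v,z_1,\dots,z_{n-1}]$. Thus $u^\ell$ divides $f_0$, which has degree $a$ in $u,v$. So all $f_k$ vanish. It follows that $\tr(Q_\ell)=I^\ell$ for all $\ell\le s$. In particular \eqref{formula} holds.

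A general linear $2\times n$ matrix with $\dim R=n-1$ has the same $h_1$, and it violates \eqref{formula} by Theorem~\ref{linear}. So the heights do not decide \eqref{formula}. Since $s$ is arbitrary, the example also shows that no fixed finite set of exponents suffices in Theorem~\ref{powers}.
\end{Example}

\section{Nearly Gorenstein determinantal rings}

In this section $(S,\nn,K)$ is local, $\mm=\nn R$, and the entries of $A$ lie in $\nn$. The last assumption is harmless: removing unit entries by row and column operations leads either to this case or to a Gorenstein ring $R$.

If $m=2$, the rows of $A$ define maps $\alpha,\beta\colon R^n\to\mm$. We call the induced pair $\bar\alpha,\bar\beta\colon K^n\to V=\mm/\mm^2=\nn/\nn^2$ the \emph{linear part} of $A$. By Kronecker's classification \cite[Section 4.3]{Be}, it is a direct sum of indecomposable pairs, unique up to isomorphism. In each of them either one of the two maps is surjective, or the pair is a \emph{scroll block}
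\[
\begin{pmatrix}z_0&z_1&\cdots&z_{s-1}\\ z_1&z_2&\cdots&z_s\end{pmatrix},
\]
where $z_0,\dots,z_s$ is a basis of the target.

\begin{Theorem}\label{nearly}
Assume that $\dim R>0$. Then $R$ is nearly Gorenstein if and only if $r=1$, $I_1(A)=\nn$, and one of the following holds:
\begin{enumerate}
\item[(i)] $n=m+1$;
\item[(ii)] $m=2$, $n\ge4$, and every scroll block of the linear part of $A$ has at least $n-2$ columns.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $R$ is nearly Gorenstein, it is generically Gorenstein. With $b=\min\{n-m,m-r\}$, Theorem~\ref{main}(a) gives $\mm\subseteq I^b\subseteq\mm^{rb}$. Hence $r=b=1$ and $I_1(A)=\nn$. In particular $n=m+1$ or $m=2$.

From now on let $r=1$ and $I_1(A)=\nn$. Then $h_1=\dim R\ge1$, so $R$ is generically Gorenstein. If $n=m+1$, Theorem~\ref{main}(a) gives $\tr(\omega_R)=\mm$. It remains to treat $m=2$ and $d=n-2\ge2$.

After inverting any variable, the relations \eqref{tworows} present a cyclic module which maps onto the invertible module $Q^\ell$, so they present $Q^\ell$. Thus they present $Q_\ell$ up to torsion. Therefore $\Hom_R(Q_\ell,R)$ consists of the vectors $(f_0,\dots,f_\ell)$ with $a_{2i}f_{k-1}=a_{1i}f_k$ for all $i,k$. For $\ell=1$, Theorem~\ref{dual} says that these vectors are the combinations of the columns of $A$. Consequently, $(f_0,\dots,f_d)$ defines a map $Q_d\to R$ if and only if each $(f_{k-1},f_k)$ has the form $(\alpha w_k,\beta w_k)$ with $w_k\in R^n$. In other words, $\tr(\omega_R)$ is generated by the elements $\alpha w_k$ and $\beta w_k$, where $(w_1,\dots,w_d)$ runs through the kernel of
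\[
\Phi\colon(R^n)^{\oplus d}\to\mm^{\oplus(d-1)},\qquad(w_1,\dots,w_d)\mapsto(\beta w_k-\alpha w_{k+1})_{1\le k<d}.
\]

Let $\bar\Phi=\Phi\otimes K$, and let $W\subseteq V$ be spanned by the elements $\bar\alpha w_k$ and $\bar\beta w_k$ with $(w_1,\dots,w_d)\in\Ker\bar\Phi$. The image of $\tr(\omega_R)$ in $V$ is contained in $W$. It equals $W$ if $\bar\Phi$ is surjective. Indeed, $\Phi$ is then surjective by Nakayama's lemma, and so $\Ker\Phi$ maps onto $\Ker\bar\Phi$.

Both $W$ and $\bar\Phi$ decompose along the summands of the linear part, so we examine one summand at a time. Suppose that $\bar\alpha$ is surjective on it. Then we may prescribe $\bar\alpha w_1$ and the value of $\bar\Phi$, and solve successively for $w_1,\dots,w_d$. So on this summand $\bar\Phi$ is surjective and $W$ is the whole target. The same holds, by symmetry, if $\bar\beta$ is surjective.

For a scroll block with $s$ columns, identify the source and the target with the polynomials in $z$ of degree $<s$ and $\le s$. Then $\bar\alpha$ is the inclusion and $\bar\beta$ is multiplication by $z$. The kernel of $\bar\Phi$ consists of the tuples $(f,zf,\dots,z^{d-1}f)$ with $\deg f\le s-d$. If $s<d$, the block contributes nothing to $W$. If $s\ge d$, it contributes its whole target. In that case $\bar\Phi$ has rank $sd-(s-d+1)=(s+1)(d-1)$ on the block, so it is surjective there.

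Thus $W\ne V$ if some scroll block has fewer than $d$ columns. Otherwise $\tr(\omega_R)$ maps onto $V$, and hence equals $\mm$.
\end{proof}

The following bounds were observed in \cite{KMN} for the matrices studied there.

\begin{Corollary}
Let $S$ be regular and $m=2$. If $R$ is nearly Gorenstein, then $\dim R\le4$ for $n=3$, $\dim R\le3$ for $n=4$, and $\dim R\le2$ for $n\ge5$.
\end{Corollary}

\begin{proof}
We may assume that $\dim R>0$. Then $I_1(A)=\nn$, so every scroll block has at least one column. By Theorem~\ref{nearly}, there are at most $n/(n-2)$ scroll blocks. Their number is at least $\dim_KV-n=\dim R-1$.
\end{proof}

\begin{Example}
Let $S=K[[x_1,\dots,x_n]]$ with $n\ge4$, and let
\[
A=\begin{pmatrix}x_1&\cdots&x_{n-2}&f_1&f_2\\ x_2&\cdots&x_{n-1}&x_n&f_3\end{pmatrix},
\]
where $f_1,f_2,f_3\in\nn^2$ are any elements for which $I_2(A)$ has height $n-1$. The linear part has exactly one scroll block, and this block has $n-2$ columns. So $R$ is nearly Gorenstein. When $f_1,f_2,f_3$ are suitable powers of $x_{n-1},x_n,x_1$, these are numerical semigroup rings from \cite[Theorem 1.1]{KMN}.
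\end{Example}

\end{document}
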